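# A short proof of well-posedness for the Hébraud–Lequeux equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Catto and Gati proved that the Hébraud–Lequeux equation has a unique global solution when its diffusion coefficient is initially positive. We prove their theorem by a single application of Banach's fixed point theorem, on the whole time interval. The fixed point equation writes the solution as a mixture of Gaussians, and all the regularity statements are read off from it. The proof uses no vanishing viscosity limit, compactness argument, maximum principle or linear parabolic existence theory. It also gives existence and uniqueness under weaker hypotheses.

## 1. Introduction

Fix $\alpha>0$, $T>0$ and a real function $b$ on $(0,T)$. The Hébraud–Lequeux equation [HL] for a stress distribution $p(t,\sigma)$, $\sigma\in\mathbb R$, is

$$
\partial_t p=-b(t)\,\partial_\sigma p+D(p)\,\partial_\sigma^2p-\mathbf 1_{\{|\sigma|>1\}}\,p+\frac{D(p)}{\alpha}\,\delta_0,
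\qquad p\ge0,\qquad p(0)=p_0, \tag{1}
$$

where

$$D(f)=\alpha\int_{|\sigma|>1}f(\sigma)\,d\sigma .$$

As in [CCG], the stress threshold and the relaxation time have been scaled to $1$. We write $\mathcal P\subset L^1(\mathbb R)$ for the set of probability densities and $\|\cdot\|_r$ for the norm of $L^r(\mathbb R)$.

### The known result

**Theorem A** (Cancès, Catto and Gati [CCG, Theorem 1.1]). *Let $b\in L^2(0,T)$. Let $p_0\in\mathcal P\cap L^\infty$ satisfy $\int|\sigma|p_0<\infty$ and $D(p_0)>0$. Then (1) has a unique solution in $L^\infty_t(L^1\cap L^2)\cap L^2_t(H^1)$. Moreover:*

- *$p\in L^\infty_{t,\sigma}\cap C_t(L^1\cap L^2)$, and $\int p(t)=1$ for all $t$;*
- *$D(p)$ is continuous and bounded below on $[0,T]$ by a positive constant;*
- *$\sigma p\in L^\infty_t(L^1)$.*

The proof in [CCG] first adds a viscosity $\varepsilon$. It solves the regularized problem for a short time using linear parabolic theory, the maximum principle, a compactness theorem and Schauder's fixed point theorem. It then continues the solution in time, derives bounds uniform in $\varepsilon$, and lets $\varepsilon\to0$ by a second compactness argument. Uniqueness comes from a separate energy estimate.

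Theorem A is quoted as an input to the analysis of the multiscale model in [CCGL], and [BLL] also refers to [CCG] for it. Ben Alaya and Jourdain [BJ] gave a probabilistic counterpart. They solved a nonlinear martingale problem whose time marginals give the energy solution, and proved propagation of chaos. I know of no earlier proof of Theorem A simpler than the one in [CCG].

### What is new

For $f\in L^1$, define the measure

$$Jf=\mathbf 1_{[-1,1]}\,f+\Big(\int_{|\sigma|>1}f\Big)\,\delta_0 .$$

The linear map $J$ moves the mass outside $[-1,1]$ to the origin. It preserves total mass, and the total variation of $Jf$ is at most $\|f\|_1$. If $f\in\mathcal P$, then $Jf$ is a probability measure on $[-1,1]$.

Adding $p$ to both sides turns (1) into

$$
\partial_tp+b\,\partial_\sigma p-a\,\partial_\sigma^2p+p=Jp,\qquad p(0)=p_0, \tag{2}
$$

with $a(t)=D(p(t))$.

Given any bounded measurable $a(t)\ge0$, a *weak solution of* (2) is a nonnegative $p\in L^\infty(0,T;L^1)$ such that, for each $\varphi\in C_c^\infty(\mathbb R)$ and almost every $t$,

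$$
\langle p(t),\varphi\rangle=\langle p_0,\varphi\rangle+\int_0^t\Big(\langle p,\;b\varphi'+a\varphi''-\varphi\rangle+\langle Jp,\varphi\rangle\Big)\,ds. \tag{3}
$$

This is the usual distributional formulation, with the initial condition included. A *weak solution of* (1) is a weak solution of (2) with $a=D(p)$.

**Theorem B.** *Let $b\in L^1(0,T)$ and $p_0\in\mathcal P$, with $D(p_0)>0$.*

**(a)** *Equation (1) has exactly one weak solution $p$. It belongs to $C([0,T];L^1)$, with $p(0)=p_0$ and $p(t)\in\mathcal P$ for all $t$. The function $D(p)$ is continuous and bounded below on $[0,T]$ by a constant $\nu>0$.*

**(b)** *If $p_0\in L^\infty$, then $p\in L^\infty_{t,\sigma}\cap C_t(L^2)\cap L^2_t(H^1)$.*

**(c)** *If $\int|\sigma|p_0<\infty$, then $\sigma p\in L^\infty_t(L^1)$.*

Every solution in the class of Theorem A is a weak solution, so Theorem B contains all of Theorem A. In addition, part (a) needs neither boundedness nor a moment of $p_0$, allows $b\in L^1$, and gives uniqueness without any $L^2$ or $H^1$ assumption.

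The main contribution is the proof. It consists of a Duhamel formula, a lower bound on $D$, and one contraction estimate, which gives global existence and uniqueness together. The only tools are elementary integration theory, the Fourier transform and Banach's theorem.

**Credits.** The idea of the lower bound is that of [CCG, Lemma 3.1]; we reprove it in a few lines. Gaussian kernels appear in [CCG] as sub- and supersolutions, whereas here they represent the solution exactly. Three other devices are classical: the rewriting (2) is the uniformization of a jump process [J], the exponentially weighted norm is Bielecki's [B], and splitting the datum into a smooth part and a small part is standard for scale-critical problems (compare [K]).

Throughout, the hypotheses of Theorem B are in force.

## 2. The Duhamel formula

Let $G_A(\sigma)=(4\pi A)^{-1/2}e^{-\sigma^2/(4A)}$ for $A>0$, and let $G_0=\delta_0$. For bounded measurable $a\ge0$ and $s\le t$, put

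$$K^a_{s,t}=G_{\int_s^ta}\Big(\,\cdot-\int_s^tb\Big).$$

This is the Gaussian law with mean $\int_s^tb$ and variance $2\int_s^ta$. With the convention $\hat f(\xi)=\int e^{-i\xi\sigma}f$, its Fourier transform is $\exp\big(-\int_s^t(ib\xi+a\xi^2)\big)$.

For nonnegative $p\in L^\infty(0,T;L^1)$, define the finite measure

$$
S_a[p](t)=e^{-t}\,K^a_{0,t}*p_0+\int_0^te^{-(t-s)}\,K^a_{s,t}*Jp(s)\,ds. \tag{4}
$$

The weights in (4) add up to one:

$$e^{-t}+\int_0^te^{-(t-s)}\,ds=1. \tag{5}$$

**Lemma 1.** *A nonnegative $p\in L^\infty(0,T;L^1)$ is a weak solution of (2) if and only if $p(t)=S_a[p](t)$ for almost every $t$. In that case $p(t)\in\mathcal P$ for almost every $t$.*

*Proof.* Identity (3) holds for all $\varphi\in C_c^\infty$ if and only if it holds for all exponentials $\varphi=e^{-i\xi\sigma}$, $\xi\in\mathbb R$. In one direction, multiply the exponential by $\theta(\sigma/n)$, where $\theta\in C_c^\infty$ equals $1$ near $0$, and use dominated convergence. In the other, use Fourier inversion and Fubini's theorem.

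For $\varphi=e^{-i\xi\sigma}$, identity (3) says that $\hat p(\cdot,\xi)$ agrees almost everywhere with the absolutely continuous solution of

$$y'=-(1+ib\xi+a\xi^2)\,y+\widehat{Jp}(\cdot,\xi),\qquad y(0)=\hat p_0(\xi).$$

By variation of constants, $y(t)$ is the Fourier transform of $S_a[p](t)$ at $\xi$. Fourier transforms of finite measures are continuous, so rational $\xi$ suffice, and the exceptional set of times can be taken independent of $\xi$. The equivalence now follows from injectivity of the Fourier transform.

Finally, (3) with $\varphi=1$ gives $\int p(t)=1$, because $J$ preserves mass. ∎

## 3. The diffusion coefficient stays positive

**Lemma 2.** *There is $\nu>0$, depending only on $\alpha,T,b,p_0$, with the following property. If $p$ is a weak solution of (2) and $a\ge D(p)$ almost everywhere, then $D(p)\ge\nu$ almost everywhere.*

*Proof.* Write $A(t)=\int_0^ta$ and $B(t)=\int_0^tb$, and let $Z$ be a standard normal variable. Use Lemma 1 and drop the nonnegative integral in (4). For almost every $t$,

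$$D(p(t))\ge\alpha e^{-T}\int_{\mathbb R} p_0(x)\;\mathbb P\Big(\big|x+B(t)+\sqrt{2A(t)}\,Z\big|>1\Big)\,dx .$$

By the symmetry of $Z$, the probability is at least $\frac12$ when $|x+B(t)|>1$, and it is at least $\mathbb P\big(\sqrt{2A(t)}\,Z>1\big)$ for every $x$.

The function $t\mapsto\alpha\int_{|x+B(t)|>1}p_0(x)\,dx$ is continuous and equals $D(p_0)$ at $t=0$. Choose $t_1\in(0,T]$ such that it is at least $D(p_0)/2$ on $[0,t_1]$. The first bound gives

$$D(p(t))\ge\nu_1:=\tfrac14e^{-T}D(p_0)\qquad\text{for a.e. }t\le t_1 .$$

Since $a\ge D(p)$, it follows that $A(t)\ge\nu_1t_1$ for $t\ge t_1$. The second bound then gives

$$D(p(t))\ge\nu_2:=\alpha e^{-T}\,\mathbb P\big(\sqrt{2\nu_1t_1}\,Z>1\big)\qquad\text{for a.e. }t\ge t_1 .$$

Take $\nu=\min(\nu_1,\nu_2)$. ∎

## 4. The contraction

Let $X$ be the set of $p\in L^\infty(0,T;L^1)$ with $p(t)\in\mathcal P$ for almost every $t$. It is nonempty and closed. Hence, for each $\lambda>0$, it is complete for the metric

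$$d(p,q)=\operatorname*{ess\,sup}_{0<t<T}\;e^{-\lambda t}\,\|p(t)-q(t)\|_1 .$$

With $\nu$ from Lemma 2, define for $p\in X$

$$a_p(t)=\max\{\nu,\,D(p(t))\},\qquad \Gamma p=S_{a_p}[p].$$

Since $a_p\ge\nu$, the kernels $K^{a_p}_{s,t}$ are densities for $s<t$. By (5), $\Gamma p(t)$ is an average of probability densities. Thus $\Gamma$ maps $X$ into $X$.

**Lemma 3.** *If $\lambda$ is large enough, then $d(\Gamma p,\Gamma q)\le\frac34\,d(p,q)$ for all $p,q\in X$.*

*Proof.* We have

$$\partial_AG_A=G_A''=\frac1{2A}\Big(\frac{\sigma^2}{2A}-1\Big)G_A .$$

As $G_A$ has variance $2A$, this gives $\|\partial_AG_A\|_1\le1/A$. For $g\in C_c^\infty$ it also gives $\|\partial_AG_A*g\|_1=\|G_A*g''\|_1\le\|g''\|_1$. Integrating in $A$, we get for $A_1,A_2>0$

$$
\|G_{A_1}-G_{A_2}\|_1\le\frac{|A_1-A_2|}{\min(A_1,A_2)},\qquad
\|(G_{A_1}-G_{A_2})*g\|_1\le|A_1-A_2|\,\|g''\|_1. \tag{6}
$$

Fix a decomposition $p_0=g+h$ with $g\in C_c^\infty$ and $\|h\|_1\le\nu/(2\alpha)$. It does not depend on $\lambda$, $p$ or $q$.

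Let $p,q\in X$ and $t\in(0,T]$, and put $M=e^{\lambda t}d(p,q)$. For almost every $r$,

$$|a_p(r)-a_q(r)|\le\alpha\,\|p(r)-q(r)\|_1\le\alpha Me^{-\lambda(t-r)} .$$

Hence, for $s<t$,

$$\Big|\int_s^ta_p-\int_s^ta_q\Big|\le\alpha M\min\Big\{t-s,\frac1\lambda\Big\},$$

and both integrals are at least $\nu(t-s)$.

Set $\Delta_{s,t}=K^{a_p}_{s,t}-K^{a_q}_{s,t}$. The two kernels have the same mean, so (6) yields

$$
\|\Delta_{s,t}\|_1\le\frac{\alpha M}{\nu}\min\Big\{1,\frac1{\lambda(t-s)}\Big\},\qquad
\|\Delta_{0,t}*g\|_1\le\frac{\alpha M}{\lambda}\,\|g''\|_1. \tag{7}
$$

Now subtract the two formulas (4), and bound the exponential weights by $1$:

$$
\|\Gamma p(t)-\Gamma q(t)\|_1\le\|\Delta_{0,t}*h\|_1+\|\Delta_{0,t}*g\|_1+\int_0^t\|\Delta_{s,t}\|_1\,ds+\int_0^t\|p(s)-q(s)\|_1\,ds .
$$

Here we used that $Jp(s)$ and $K^{a_q}_{s,t}$ are probability measures, and that $J$ does not increase total variation.

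Apply (7) to the first three terms, using $\min\{1,1/x\}\le x^{-1/2}$ in the third. The fourth term is at most $M/\lambda$. Term by term, we obtain

$$
\|\Gamma p(t)-\Gamma q(t)\|_1\le M\Big(\frac12+\frac{\alpha\|g''\|_1}{\lambda}+\frac{2\alpha}{\nu}\sqrt{\frac T\lambda}+\frac1\lambda\Big).
$$

For large $\lambda$ the bracket is at most $\frac34$. Multiply by $e^{-\lambda t}$ and take the supremum over $t$. ∎

## 5. Proof of Theorem B

**Existence and uniqueness.** By Lemma 3 and Banach's theorem, $\Gamma$ has exactly one fixed point in $X$. We check that the fixed points of $\Gamma$ are exactly the weak solutions of (1).

If $p=\Gamma p$, then by Lemma 1, $p$ solves (2) with $a=a_p\ge D(p)$. Lemma 2 gives $D(p)\ge\nu$. Hence $a_p=D(p)$, and $p$ solves (1).

Conversely, let $p$ be a weak solution of (1). Lemma 1 gives $p\in X$ and $p=S_{D(p)}[p]$. Lemma 2 gives $D(p)=a_p$. Hence $p=\Gamma p$.

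From now on, $p$ is this solution, $a=D(p)\in[\nu,\alpha]$, and $K=K^a$. We use the representative of $p$ given for every $t$ by (4):

$$
p=u+v,\qquad u(t)=e^{-t}K_{0,t}*p_0,\qquad v(t)=\int_0^te^{-(t-s)}K_{s,t}*Jp(s)\,ds .
$$

In particular, $p(0)=p_0$ and $p(t)\in\mathcal P$ for every $t$.

**Continuity.** Translations and the heat semigroup are strongly continuous on $L^1$, so $u\in C([0,T];L^1)$. Extend the integrand of $v$ by zero for $s\ge t$. It has $L^1$ norm at most $1$, and for fixed $s$ it is $L^1$-continuous at every $t\ne s$. By dominated convergence, $v\in C([0,T];L^1)$.

Therefore $D(p)$ is continuous, and $D(p)\ge\nu$ holds at every time. This proves (a).

**Boundedness.** Suppose $p_0\in L^\infty$. Since $Jp(s)$ is a probability measure and $\|K_{s,t}\|_\infty\le(4\pi\nu(t-s))^{-1/2}$,

$$\|p(t)\|_\infty\le\|p_0\|_\infty+\sqrt{\frac{T}{\pi\nu}} . \tag{8}$$

Applying $\|f\|_2^2\le\|f\|_1\|f\|_\infty$ to $p(t)$ and to $p(t)-p(t')$ gives $p\in C([0,T];L^2)$.

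**The $H^1$ bound.** By scaling, $\|G_A'\|_2=cA^{-3/4}$ with $c=\|G_1'\|_2$. Minkowski's inequality gives

$$\|\partial_\sigma v(t)\|_2\le c\int_0^t\big(\nu(t-s)\big)^{-3/4}ds\le4c\,\nu^{-3/4}\,T^{1/4}.$$

For $u$, put $A(t)=\int_0^ta$. Plancherel's theorem and $a\ge\nu$ give

$$
\nu\int_0^T\|\partial_\sigma u(t)\|_2^2\,dt
\le\frac1{2\pi}\int_{\mathbb R}|\hat p_0(\xi)|^2\int_0^Ta(t)\,\xi^2e^{-2A(t)\xi^2}\,dt\,d\xi
\le\frac12\|p_0\|_2^2,
$$

because the inner integral equals $\frac12\big(1-e^{-2A(T)\xi^2}\big)$. Hence $p\in L^2_t(H^1)$. This proves (b).

**The first moment.** For a probability measure $\mu$, let $m(\mu)=\int|\sigma|\,d\mu$. Then

$$m(\mu*\mu')\le m(\mu)+m(\mu'),\qquad m(K_{s,t})\le\|b\|_{L^1(0,T)}+\sqrt{2\alpha T}.$$

Also $m(Jp(s))\le1$, because $Jp(s)$ is supported in $[-1,1]$. By (4) and (5),

$$\int_{\mathbb R}|\sigma|\,p(t,\sigma)\,d\sigma\le\max\{1,m(p_0)\}+\|b\|_{L^1(0,T)}+\sqrt{2\alpha T}.$$

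This proves (c), and completes the proof of Theorem B and hence of Theorem A. ∎

## 6. A remark on vanishing viscosity

In [CCG, Proposition 3.1], the solution is also identified as the limit of the solutions $p_\varepsilon$ of (2) with $a=D(p_\varepsilon)+\varepsilon$. This is not part of Theorem A, but the lemmas above give it, with a rate.

Let $p_\varepsilon$ be any such weak solution. By Lemmas 1 and 2, $p_\varepsilon\in X$ and $D(p_\varepsilon)\ge\nu$, so

$$p_\varepsilon=S_{D(p_\varepsilon)+\varepsilon}[p_\varepsilon],\qquad \Gamma p_\varepsilon=S_{D(p_\varepsilon)}[p_\varepsilon].$$

By (6), the kernels in these two formulas differ by at most $\varepsilon/\nu$ in $L^1$. By (5), $d(p_\varepsilon,\Gamma p_\varepsilon)\le\varepsilon/\nu$. Lemma 3 then gives $d(p_\varepsilon,p)\le\varepsilon/\nu+\frac34d(p_\varepsilon,p)$. The continuity argument of Section 5 applies to $p_\varepsilon$, so

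$$\sup_{0\le t\le T}\|p_\varepsilon(t)-p(t)\|_1\le\frac{4e^{\lambda T}}{\nu}\,\varepsilon .$$

If $p_0$ is bounded, then (8) also holds for $p_\varepsilon$, and the convergence holds in $C([0,T];L^2)$ as well.

## References

[B] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[BJ] M. Ben Alaya and B. Jourdain, *Probabilistic approximation of a nonlinear parabolic equation occurring in rheology*, J. Appl. Probab. 44 (2007), 528–546.

[BLL] D. Benoit, C. Le Bris and T. Lelièvre, *Macroscopic limit of a one-dimensional model for aging fluids*, arXiv:1310.3935.

[CCG] E. Cancès, I. Catto and Y. Gati, *Mathematical analysis of a nonlinear parabolic equation arising in the modelling of non-Newtonian flows*, SIAM J. Math. Anal. 37 (2005), 60–82; arXiv:math/0305408. Statement numbers refer to the arXiv version.

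[CCGL] E. Cancès, I. Catto, Y. Gati and C. Le Bris, *Well-posedness of a multiscale model for concentrated suspensions*, Multiscale Model. Simul. 4 (2005), 1041–1058; arXiv:math/0503425.

[HL] P. Hébraud and F. Lequeux, *Mode-coupling theory for the pasty rheology of soft glassy materials*, Phys. Rev. Lett. 81 (1998), 2934–2937.

[J] A. Jensen, *Markoff chains as an aid in the study of Markoff processes*, Skand. Aktuarietidskr. 36 (1953), 87–91.

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.
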